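\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{array}

\newcommand{\UM}{\ensuremath{U_{2,3}}}
\newcommand{\port}[1]{\mathsf{#1}}
\newcommand{\z}{\cdot}
\newcommand{\cfg}[7]{\pmb{u_{#1}},\begin{array}{ccc}#2&#3&#4\\#5&#6&#7\end{array}}
\newcommand{\hd}[1]{\underline{#1}}

\title{A universal two-dimensional Turing machine with 2 states and 3 symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
We construct a universal Turing machine with 2 states, 3 symbols and one two-dimensional tape. It starts from a finite pattern on an otherwise blank tape. This improves on Priese's 2-state, 4-symbol machine of 1979 and settles the case that he left open. Like Priese's machine, ours simulates counter machines in quadratic time and ends a computation by entering a short cycle.
\end{abstract}

\section{Introduction}\label{sec:intro}
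The search for universal Turing machines with few states and symbols goes back to Shannon~\cite{Shannon}. In the seventies it was extended to machines whose head moves in the plane. Wagner~\cite{Wagner} found a universal two-dimensional machine with state-symbol pair $(8,4)$. Kleine B\"uning and Ottmann~\cite{KBO} reached $(4,5)$ and $(3,6)$, and Kleine B\"uning~\cite{KB} reached $(10,2)$ and $(2,5)$. In 1979 Priese~\cite{Priese} obtained $(2,4)$. The halting problem was known to be decidable for $(2,2)$~\cite{Wagner}, and Priese singled out $(2,3)$ as the remaining open case. To our knowledge his machine has not been improved since. The survey~\cite{Survey} gives an account of this work.

All of these machines start with finitely many non-blank cells. Smaller programs are known for \emph{weakly} universal machines, which are supplied with an infinite, ultimately periodic background. Kleine B\"uning and Ottmann~\cite{KBO} gave a weak $(2,3)$ machine. Its background fills a quadrant with copies of the simulated program. It never prints, and so it cannot do without this background. Langton's ant, a $(4,2)$ machine, is also weakly universal~\cite{Ant}. In one dimension, Neary and Woods~\cite{Weak} found weak machines of sizes $(6,2)$, $(3,3)$ and $(2,4)$.

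\begin{table}[t]
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
(states, symbols) & background & source\\ \hline
$(8,4)$ & blank & Wagner~\cite{Wagner}\\
$(4,5)$, $(3,6)$ & blank & Kleine B\"uning and Ottmann~\cite{KBO}\\
$(10,2)$, $(2,5)$ & blank & Kleine B\"uning~\cite{KB}\\
$(2,4)$ & blank & Priese~\cite{Priese}\\
$(2,3)$ & infinite pattern & Kleine B\"uning and Ottmann~\cite{KBO}\\
$(4,2)$ & infinite pattern & Gajardo, Moreira and Goles~\cite{Ant}\\
$\mathbf{(2,3)}$ & \textbf{blank} & \textbf{Theorem~\ref{thm:main}}\\ \hline
\end{tabular}
\end{center}
\caption{Small universal machines with one head and one two-dimensional tape.}\label{tab:known}
\end{table}

In this paper we answer Priese's question by giving a $(2,3)$ machine that is universal on a blank background (see Table~\ref{tab:known}). We use Priese's convention for ending a computation. His machine does not stop on a missing instruction. Depending on the encoding, it either enters a cycle of six configurations or moves off the edge of the tape~\cite{Priese,Survey}. Our machine offers the same two endings, with a cycle of four configurations.

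Our way of saving instructions resembles that of Neary and Woods~\cite{Weak}, whose machines write a symbol provisionally and come back to correct it. The overall plan, which passes from counter machines to networks of simple automata and then to tape patterns, is that of Priese~\cite{Priese}. Such networks have more recently been studied as systems of input/output gadgets~\cite{Trains}.

\subsection{Preliminaries}
Our machines are deterministic and have one head on the tape $\mathbb{Z}^2$. An instruction prints a symbol, moves the head one cell left, right, up or down ($L$, $R$, $U$, $D$), and selects the next state. The blank is $0$ and counts as one of the symbols. A configuration is \emph{finite} if all but finitely many cells are blank. The cell $(r,c)$ lies in row $r$ and column $c$, with rows numbered downwards. One computation step is denoted by $\vdash$, and $n$ steps by $\vdash^n$.

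\section{Counter machines}\label{sec:cm}
A counter machine has counters $a_1,\ldots,a_k\in\mathbb{N}$, where $k\geqslant 1$, and a finite list of labelled instructions. Each instruction has one of three forms:
\begin{itemize}
\item add 1 to $a_i$ and go to $\ell$;
\item if $a_i=0$ go to $\ell$, and otherwise subtract 1 from $a_i$ and go to $\ell'$;
\item halt.
\end{itemize}
We use one known result~\cite{Minsky}. For each partial recursive function $f$ there is a counter machine that, started with $a_1=n$ and all other counters zero, halts if and only if $f(n)$ is defined, and then has $a_1=f(n)$. Taking $f$ to be universal gives a single counter machine that simulates all Turing machines.

\section{A small universal two-dimensional machine}\label{sec:machine}
The machines in~\cite{Weak} update a cell before they have read enough to be sure of its new value, and return to it if the update was wrong. A second visit to a cell thus takes the place of memory in the finite control. We use provisional writing for another purpose, which is to steer the head. Our six instructions provide no direct way for a descending path to turn and climb on its right, or for two paths to cross. We obtain both by letting the head overwrite part of its own route and come round to the same place again. The altered cell distinguishes the later visit from the earlier one, and the head corrects the cell before it leaves.

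The correction is essential here. A weak machine can abandon a damaged piece of its background and move to a fresh copy, whereas a finite pattern has to be used again.

The machine, which we call \UM, is given in Table~\ref{tab:U}. Its start state is $u_1$.

\begin{table}[h]
\begin{center}
\begin{tabular}{c@{\;\;}|@{\;\;}c@{\qquad}c}
 & $u_1$ & $u_2$\\ \hline
$0$ & $0Lu_1$ & $1Ru_1$\\
$1$ & $1Du_1$ & $0Ru_2$\\
$2$ & $2Uu_2$ & $2Ru_1$\\ \hline
\end{tabular}
\end{center}
\caption{The instructions of \UM.}\label{tab:U}
\end{table}

\begin{theorem}\label{thm:main}
From a counter machine $C$ and initial counter values, with maximum $a$, one can compute a finite configuration of \UM\ with the following properties.
\begin{enumerate}
\item If $C$ halts after $\tau\geqslant1$ instructions, then within $O(\tau(\tau+a))$ steps \UM\ enters a cycle of four configurations. The final counter values are then differences of binary numbers written at fixed places on the tape.
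\item If $C$ does not halt, then \UM\ never repeats a configuration.
\end{enumerate}
The configuration consists of a pattern that depends only on $C$, together with $2k+2$ binary numbers. The constant in the time bound depends only on $C$.
\end{theorem}

With Section~\ref{sec:cm}, this shows that \UM\ is universal. To prove the theorem we first build wires, a one-bit memory and a crossing. Next we build an unbounded device, the clock, which extends into the blank part of the tape. Finally we connect these parts to form a finite control that uses clocks as counters.

\subsection{Wires and boxes}
From now on, when we say that the head is \emph{at} a cell, or \emph{lands} on it, we mean that it is there in state $u_1$. Table~\ref{tab:U} gives three rules.
\begin{itemize}
\item At a $0$ the head moves left.
\item At a $1$ the head moves down.
\item At a $2$ the head \emph{pulses} the cell above. Starting from that cell, it runs right and changes $1$s to $0$s until it meets a $0$ or a $2$. It changes such a $0$ to $1$ and leaves such a $2$ alone. In both cases it lands on the next cell to the right.
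\end{itemize}
So a row of $0$s is a wire leading left, and a column of $1$s is a wire leading down. If $(r,c)$ and $(r-1,c)$ both hold $2$, then the head goes from $(r,c)$ to $(r-1,c+1)$. A chain of these diagonal moves is a \emph{ramp}. A column of $2$s with a column of $0$s on its right is a \emph{ladder}. Here each diagonal move is followed by a left move, so the head climbs vertically. None of these four wires is altered by use.

Our first use of provisional writing is the following $2\times3$ pattern, the \emph{hook}. We show the state beside each configuration and underline the scanned cell.
\begin{align*}
&\cfg{1}{\hd1}{2}{1}{2}{0}{0}
&\vdash\;\;&\cfg{1}{1}{2}{1}{\hd2}{0}{0}
&\vdash\;\;&\cfg{2}{\hd1}{2}{1}{2}{0}{0}
&\vdash\;\;&\cfg{2}{0}{\hd2}{1}{2}{0}{0}\\[1ex]
\vdash\;\;&\cfg{1}{0}{2}{\hd1}{2}{0}{0}
&\vdash^3\;&\cfg{1}{0}{2}{1}{\hd2}{0}{0}
&\vdash\;\;&\cfg{2}{\hd0}{2}{1}{2}{0}{0}
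&\vdash\;\;&\cfg{1}{1}{\hd2}{1}{2}{0}{0}
\end{align*}
A head that descends into the left column of a hook therefore lands on the upper $2$, with the pattern restored. A ramp may begin at that cell.

A \emph{box} is a rectangular pattern with some \emph{inputs} in its top row and some \emph{outputs} in its bottom row, all holding $1$. In every use that we make of a box, the head enters at an input and stays inside until it steps down from an output. Inputs and outputs are always listed from left to right. We also allow \emph{open} boxes, whose rows continue for ever to the right and are eventually blank. The simplest box is a single wire leading down.

\begin{lemma}\label{lem:compose}
Each of the following operations yields a box.
\begin{enumerate}
\item[(a)] Place two boxes side by side, where the left one is not open.
\item[(b)] Connect the outputs of one box to the inputs of another according to any nondecreasing map $\varphi$.
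\item[(c)] Connect the leftmost output of a box to its leftmost input, and remove both from the lists of inputs and outputs.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), equalise the heights by extending outputs with columns of $1$s.

For (b), suppose the first box has $m$ outputs. Put the second box below it, with $m$ rows in between, and so far left that all of its inputs are left of all $m$ outputs. Wire $j$ descends from output $j$ to the $j$th intervening row, runs left to the column of input $\varphi(j)$, and descends again. Its horizontal part is unobstructed, since in that row the earlier wires are in or left of its target column and the later wires are right of its starting column. Wires with the same target merge.

For (c), run a wire left from the cell below the leftmost output to the foot of a ladder that lies wholly left of the box. The ladder climbs above the top row. From there a ramp rises until it lands on a $1$ in the column of the leftmost input, and a wire leads down to that input. The other inputs and outputs lie to the right of the new wires in the added rows, so they extend by $1$s to the new top and bottom rows.

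None of the operations puts anything to the right of an open box in that box's own rows.\qed
\end{proof}

\subsection{Flags and dials}
Figure~\ref{fig:boxes} shows two boxes with memory. The \emph{flag} stores a bit $f$. Its inputs are $\port{set}$ and $\port{test}$, in columns 1 and 2. Its outputs are $\port{one}$, $\port{done}$ and $\port{zero}$, in columns 7, 8 and 9. The \emph{dial} stores two bits $pq$. Its inputs are $\port{turn}$ and $\port{pass}$, in columns 1 and 4. Its outputs are $\port{d}_1$, $\port{d}_2$ and $\port{d}_3$, in columns 4, 6 and 7.

\begin{figure}[t]
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}[t]{r|ccccccccc}
  &1&2&3&4&5&6&7&8&9\\ \hline
1 &1&1&\z&\z&\z&\z&\z&2&1\\
2 &1&1&\z&\z&\z&\z&2&2&1\\
3 &1&1&\z&\z&\z&2&2&\z&1\\
4 &1&1&\z&\z&2&2&2&1&1\\
5 &1&1&\z&2&2&2&2&1&1\\
6 &1&1&\z&2&\pmb{f}&2&1&1&1\\
7 &1&1&2&2&2&0&1&1&1\\
8 &1&1&2&1&2&0&1&1&1\\
9 &1&2&0&0&2&0&1&1&1\\
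10&1&\z&\z&2&2&\z&1&1&1\\
11&1&\z&2&2&\z&\z&1&1&1\\
12&1&2&2&\z&\z&\z&1&1&1\\
13&1&2&1&\z&\z&\z&1&1&1\\
14&2&0&0&\z&\z&\z&1&1&1
\end{array}
\qquad\qquad
\begin{array}[t]{r|ccccccc}
 &1&2&3&4&5&6&7\\ \hline
1&1&\z&\z&1&\z&2&1\\
2&1&\z&\z&1&2&2&1\\
3&1&\z&\pmb{p}&\pmb{q}&2&1&1\\
4&1&2&2&1&\z&1&1\\
5&1&2&1&1&\z&1&1\\
6&2&0&0&1&\z&1&1
\end{array}
\]
\caption{The flag (left) and the dial (right). A dot is a blank that is never visited.}\label{fig:boxes}
\end{figure}

\begin{lemma}\label{lem:flag}
If $f=0$, then $\port{set}$ leads to $\port{done}$ and makes $f=1$, while $\port{test}$ leads to $\port{zero}$ and keeps $f=0$. If $f=1$, then both inputs lead to $\port{one}$ and make $f=0$. On exit all other cells are as they were.
\end{lemma}
\begin{proof}
From $\port{set}$ the head descends into the hook in rows 13 and 14. It follows the ramp $(13,2)$, $(12,3)$, $(11,4)$, $(10,5)$, climbs the ladder to $(7,5)$, and pulses $f$. If $f=0$, it writes $1$, lands on $(6,6)$, follows the ramp through $(5,7)$ to $(4,8)$, and descends to $\port{done}$. If $f=1$, it writes $0$, meets the $2$ at $(6,6)$, lands on $(6,7)$, and descends to $\port{one}$.

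From $\port{test}$ the head descends into the hook in rows 8 and 9 and follows the ramp $(8,3)$, $(7,4)$, $(6,5)$. It is now at $f$. If $f=1$, it moves down to $(7,5)$ and pulses $f$ as above. If $f=0$, it moves left, follows the ramp $(6,4)$, $(5,5)$, $(4,6)$, $(3,7)$, $(2,8)$, $(1,9)$, and descends to $\port{zero}$.\qed
\end{proof}

\begin{lemma}\label{lem:dial}
If $pq=01$, then $\port{pass}$ leads to $\port{d}_1$ and changes nothing. Entry at $\port{turn}$ changes $pq$ and selects an output as follows:
\[
01\xrightarrow{\;\port{d}_1\;}11\xrightarrow{\;\port{d}_2\;}00\xrightarrow{\;\port{d}_3\;}01.
\]
On exit all other cells are as they were.
\end{lemma}
\begin{proof}
When $q=1$, column 4 is a wire leading down, which proves the first claim. From $\port{turn}$ the head goes through the hook to $(5,2)$, then to $(4,3)$, and pulses $p$.

If $pq=01$, it writes $p=1$, lands on $q$, and descends to $\port{d}_1$. If $pq=11$, it clears both bits, lands on $(3,6)$, and descends to $\port{d}_2$. If $pq=00$, it writes $p=1$ and lands on $q=0$. It then moves left to $p$ and down to $(4,3)$, and pulses $p$ a second time. This gives $pq=01$. The head lands on $(3,5)$, follows the ramp through $(2,6)$ to $(1,7)$, and descends to $\port{d}_3$.\qed
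\end{proof}

\subsection{Crossing two wires}
The crossing applies the idea of the hook on a larger scale. The head makes several laps, and every bit changed along the way has been corrected by the end of the last one.

\begin{lemma}\label{lem:cross}
There is a box, not open, with two inputs and two outputs, in which the left input leads to the right output and the right input leads to the left output. Its contents on exit are the same as on entry.
\end{lemma}
\begin{proof}
Take a dial with $pq=01$ and flags $F_1,F_2,F_3$ with bits $f_1f_2f_3=001$. We mark the outputs of $F_i$ with the subscript $i$. Begin with three wires: a return wire, the left input and the right input. Connect the first two to $\port{turn}$ and the third to $\port{pass}$. Then attach the flags one at a time, using Lemma~\ref{lem:compose}(a) and (b). At each stage the two underlined wires enter $\port{set}$ and $\port{test}$ of the next flag:
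\[
\begin{array}{l@{\qquad}l}
\text{after the dial} & \underline{\port{d}_1,\ \port{d}_2},\ \port{d}_3\\[.5ex]
\text{after }F_1 & \port{one}_1,\ \port{done}_1,\ \underline{\port{zero}_1,\ \port{d}_3}\\[.5ex]
\text{after }F_2 & \port{one}_1,\ \port{done}_1,\ \underline{\port{one}_2,\ \port{done}_2},\ \port{zero}_2\\[.5ex]
\text{after }F_3 & \port{one}_1,\ \port{done}_1,\ \port{one}_3,\ \port{done}_3,\ \port{zero}_3,\ \port{zero}_2.
\end{array}
\]
Merge the first three wires of the last line and join them to the return wire by Lemma~\ref{lem:compose}(c). Merge $\port{done}_3$ and $\port{zero}_3$ to form the left output. The right output is $\port{zero}_2$. Lemmas~\ref{lem:flag} and~\ref{lem:dial} give the two runs below, with one lap on each line.
\[
\begin{array}{l@{\qquad}l@{\qquad}c@{\quad}c@{\qquad}l}
\text{entry}&\text{outputs passed}&pq&f_1f_2f_3&\text{next}\\ \hline
\text{left}&\port{d}_1,\ \port{done}_1&11&101&\port{turn}\\
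&\port{d}_2,\ \port{one}_1&00&001&\port{turn}\\
&\port{d}_3,\ \port{zero}_2&01&001&\text{right output}\\ \hline
\text{right}&\port{d}_1,\ \port{done}_1&01&101&\port{turn}\\
&\port{d}_1,\ \port{one}_1&11&001&\port{turn}\\
&\port{d}_2,\ \port{zero}_1,\ \port{done}_2,\ \port{one}_3&00&010&\port{turn}\\
&\port{d}_3,\ \port{one}_2,\ \port{done}_3&01&001&\text{left output}\\ \hline
\end{array}
\]
The bits shown are those at the end of the lap. Both runs finish with the initial values.\qed
\end{proof}

By Lemmas~\ref{lem:compose} and~\ref{lem:cross} we can exchange any two neighbouring wires, and hence permute wires in any way.

\subsection{Clocks}
A pulse adds 1 to a binary number written with its least significant bit on the left. The blank tape therefore holds numbers of any size, but we have no way to decrease them. We shall need only a limited comparison between two numbers in adjacent rows.

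Figure~\ref{fig:clock} shows the core of a \emph{clock}. It stores $s=\sum_j\sigma_j2^j$ and $y=\sum_j\eta_j2^j$. The input $\port{S}$ is at $(1,1)$. The outputs $\port{miss}$ and $\port{hit}$ are at $(4,4)$ and $(4,7)$.

\begin{figure}[t]
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{r|ccccccccccc}
 &1&2&3&4&5&6&7&8&9&10&\cdots\\ \hline
1&1&\z&\mathbf{0}&\mathbf{0}&\sigma_0&\sigma_1&\sigma_2&\sigma_3&\sigma_4&\sigma_5&\cdots\\
2&1&2&2&1&0&\mathbf{0}&\mathbf{0}&\eta_0&\eta_1&\eta_2&\cdots\\
3&1&2&1&1&2&2&1&0&0&0&\cdots\\
4&2&0&0&1&2&0&1&\z&\z&\z&\cdots
\end{array}
\]
\caption{The core of a clock. Each bold pair of cells cycles through $00$, $01$, $11$, as in the dial.}\label{fig:clock}
\end{figure}

A second input $\port{Y}$ must lead to $(4,5)$, which lies between the two outputs. We connect it as follows. Run a wire from $\port{Y}$ down the left side of the core. Below the core, lead this wire and the $\port{miss}$ wire into a crossing that lies wholly left of column~1, as in Lemma~\ref{lem:compose}(b). The right output of the crossing now carries $\port{Y}$. Continue it down into a hook, placed so low that the ramp from the hook reaches column 5 while still below the crossing. From there a ladder in columns 5 and 6 climbs to $(4,5)$. The $\port{miss}$ wire continues down on the left of the hook, and the $\port{hit}$ wire continues down column 7. The result is an open box with inputs $\port{Y},\port{S}$ and outputs $\port{miss},\port{hit}$.

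A \emph{tick} of a clock consists of three successive entries at $\port{S}$. We say that the clock \emph{hits} if the third entry leads to $\port{hit}$. To \emph{wind} a clock is to make three successive entries at $\port{Y}$.

\begin{lemma}\label{lem:clock}
For all $s$ and $y$, each entry made while ticking or winding leads to an output. A tick adds 1 to $s$, winding adds 1 to $y$, and neither has any other lasting effect. If $y$ is a power of two, then the clock hits if and only if the new value of $s$ satisfies
\begin{equation}\label{eq:hit}
s\equiv 0,\ 8y\ \text{or}\ 12y \pmod{16y}.
\end{equation}
\end{lemma}
\begin{proof}
From $\port{S}$ the head goes through the hook to $(3,2)$, then to $(2,3)$, and pulses $(1,3)$. On the first entry the bold pair in row 1 goes from $00$ to $01$ by two pulses, as in Lemma~\ref{lem:dial}. On the second it becomes $11$. On the third it returns to $00$, and the pulse runs on and adds 1 to $s$.

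In each case let $c$ be the column of the last $1$ written. The head lands on $(1,c+1)$. If that cell holds $1$, the head descends in column $c+1$. Otherwise it moves left and descends in column $c$. On the first entry $c=4$, on the second $c=3$ and $(1,4)$ holds $1$, and on the third $c\geqslant5$. So the head always enters row 2 in some column $c'\geqslant4$.

It then moves left, if necessary, to the nearest $1$ in row 2. If this is $(2,4)$, it descends to $\port{miss}$. Otherwise it is a bit of $y$, and the head descends to row 3, moves left to $(3,7)$, and descends to $\port{hit}$. Row 2 is not changed.

Now let $y=2^e$, so that its only $1$ is in column $8+e$. The clock hits exactly when $c'\geqslant 8+e$ on the third entry. Let $\sigma_j$ be the lowest nonzero bit of the new value of $s$. Then $c'=5+j+\sigma_{j+1}$. So the clock hits exactly when $j\geqslant e+3$, or when $j=e+2$ and $\sigma_{e+3}=1$. This is Equation~\eqref{eq:hit}.

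From $\port{Y}$ the head reaches $(4,5)$, then $(3,6)$, and pulses $(2,6)$. The first two paragraphs apply one row lower and three columns further right. Thus three entries restore the bold pair in row 2 and add 1 to $y$. Each time the head enters row 3 in column 7 or beyond, and so leaves by $\port{hit}$. Row 1 is not changed.\qed
\end{proof}

\subsection{The finite control}
\begin{lemma}\label{lem:network}
Take finitely many flags and clocks, and let $g$ map each of their outputs either to one of their inputs or to a special value $\port{stop}$. There is a finite pattern, containing these boxes, in which a head leaving an output $o$ travels to $g(o)$ in a bounded number of steps and with no lasting effect on the tape. On reaching $\port{stop}$ the machine enters a cycle of four configurations.
\end{lemma}
\begin{proof}
Let there be $N$ inputs in all, and begin with $N$ parallel wires, one for each input. Treat the boxes in turn. For each box, permute the current wires so that those for its inputs are rightmost and in order. Attach the box there and let the other wires pass on its left. Lemma~\ref{lem:compose} allows this even when the box is open.

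We now have one wire for each output. Sort these wires by their values under $g$, with $\port{stop}$ last, and connect them to $N+1$ wires by Lemma~\ref{lem:compose}(b). Apply Lemma~\ref{lem:compose}(c) $N$ times, so that the $j$th of these wires returns to the $j$th initial wire. The route from $o$ to $g(o)$ then contains only wires and crossings.

Below the one remaining output place the pattern
\[
\begin{array}{cc}2&1\\2&0\end{array}
\]
with its $1$ directly under that output. From this $1$ the head moves down, left, up and right, and is back at the $1$ in state $u_1$ with the tape unchanged.\qed
\end{proof}

A \emph{controller} for a set of clocks is a finite automaton of the following kind. Each non-halting state $v$ names a clock input $\alpha(v)$ and two successor states $\delta(v,\port{miss})$ and $\delta(v,\port{hit})$. In state $v$ the controller makes one entry at $\alpha(v)$ and moves to the successor given by the output.

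\begin{lemma}\label{lem:control}
Every controller is simulated by a pattern as in Lemma~\ref{lem:network}, with a bounded number of steps outside the clocks for each step of the controller.
\end{lemma}
\begin{proof}
For each non-halting state $v$ take four flags $M_v$, $H_v$, $M'_v$, $H'_v$, all initially $0$. Let $\mathrm{start}(v)$ be $M_v.\port{set}$, or $\port{stop}$ if $v$ is a halting state. The head begins on the wire that leads to $\mathrm{start}$ of the initial state. Make the connections
\[
\begin{array}{l@{\;\to\;}l@{\qquad}l@{\;\to\;}l}
M_v.\port{done}&H_v.\port{set} & H_v.\port{done}&\alpha(v)\\
M_v.\port{one}&H'_v.\port{test} & H_v.\port{one}&M'_v.\port{test}\\
H'_v.\port{zero}&M'_v.\port{set} & M'_v.\port{zero}&H'_v.\port{set}\\
M'_v.\port{done}&H_v.\port{test} & H'_v.\port{done}&M_v.\port{test}\\
M'_v.\port{one}&\mathrm{start}(\delta(v,\port{miss})) & H'_v.\port{one}&\mathrm{start}(\delta(v,\port{hit})).
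\end{array}
\]
Chain the flags $M_v$ in some order, with $\port{zero}$ of each leading to $\port{test}$ of the next. Lead the $\port{miss}$ output of every clock to the first $\port{test}$ in this chain. Do the same with the flags $H_v$ and the $\port{hit}$ outputs. The last $\port{zero}$ of each chain is never used and may lead to $\port{stop}$.

Suppose that the head reaches $\mathrm{start}(v)$, for a non-halting $v$, with all of these flags $0$. It sets $M_v$ and $H_v$ and enters $\alpha(v)$. After a $\port{miss}$ it follows the first chain until it finds and clears $M_v$. It then finds $H'_v=0$, sets $M'_v$, clears $H_v$, clears $M'_v$, and reaches $\mathrm{start}(\delta(v,\port{miss}))$. After a $\port{hit}$ the same happens with the letters $M$ and $H$ exchanged, and the head reaches $\mathrm{start}(\delta(v,\port{hit}))$. In both cases all the flags are $0$ again.\qed
\end{proof}

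\subsection{Proof of Theorem~\ref{thm:main}}
It remains to give a controller that simulates $C$. It uses clocks $K_0,\ldots,K_k$, where $K_i$ stores the numbers $s_i$ and $y_i$. Between instructions of $C$ there is a power of two $y$ such that, with $P=16y$,
\begin{equation}\label{eq:inv}
y_0=\cdots=y_k=y,\qquad a_i=s_i-s_0,\qquad 0\leqslant a_i<P\qquad(1\leqslant i\leqslant k).
\end{equation}
Initially $s_0=0$, $s_i=a_i$, and $y$ is the least power of two with $16y>a$. These are the $2k+2$ binary numbers of the theorem.

A \emph{round} ticks every clock once, and so preserves the differences $s_i-s_0$. By Lemma~\ref{lem:clock}, $K_i$ hits exactly when $s_i$ lies in $Z=\{0,P/2,3P/4\}$ modulo $P$. The controller has two subroutines.

\paragraph{Comparing $K_i$ with $K_0$.}
Perform rounds until $K_0$ has hit three times. Answer yes if $K_i$ also hit in each of those three rounds, and no otherwise. This takes at most $P$ rounds.

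At its three hits $s_0$ takes each residue in $Z$ once. So the answer is yes if and only if $Z+d\subseteq Z$ modulo $P$, where $d=s_i-s_0$. Since $0\in Z$, this inclusion forces $d\in Z$. It fails for $d\equiv P/2$ and for $d\equiv 3P/4$, because $P/2+3P/4\equiv P/4\notin Z$. Hence the answer is yes if and only if $P$ divides $s_i-s_0$.

\paragraph{Doubling $y$.}
Perform rounds until $K_0$ hits. Then continue until it has hit three more times, which takes exactly $16y$ further rounds. After every 16th of these rounds, wind each of $K_1,\ldots,K_k$. Their outputs are ignored during this stage. At the end $y_1=\cdots=y_k=2y$.

Next perform rounds until $K_1$ hits. Then continue until it has hit three more times, which takes exactly $32y$ further rounds. After every 32nd of these rounds, wind $K_0$. Now every $y_i$ equals $2y$, and the differences $s_i-s_0$ are unchanged.

\paragraph{Simulating an instruction.}
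To add 1 to $a_i$, tick $K_i$ and compare it with $K_0$. At this point $1\leqslant a_i\leqslant P$, so the answer is yes exactly when $a_i=P$. In that case double $y$.

For a conditional subtraction, compare $K_i$ with $K_0$. By~\eqref{eq:inv} the answer is yes exactly when $a_i=0$. If it is no, tick every clock except $K_i$. This lowers $a_i$ by 1 and preserves the other counters.

Both kinds of instruction restore~\eqref{eq:inv}. The controller halts when $C$ does. It has to remember only the current instruction, its place in a subroutine and some counts bounded by 32, so it is finite. Lemmas~\ref{lem:network} and~\ref{lem:control} turn it effectively into a pattern that depends only on $C$.

If $C$ halts, then \UM\ enters the cycle of Lemma~\ref{lem:network}, and the final counter values are the numbers $s_i-s_0$. If $C$ does not halt, then $s_0$ grows without bound, since every instruction includes a round. A deterministic machine that repeats a configuration has only finitely many configurations in its run, so in this case none is repeated.

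Finally we count steps. The period $P$ is doubled only when a counter reaches it, so $P\leqslant\max(16,2(a+\tau))$ throughout. Each instruction takes $O(P)$ controller steps, giving $O(\tau(\tau+a))$ in total. A controller step costs \UM\ a bounded number of steps, plus a number proportional to the length of the carry in a clock. A carry of length $n$ erases $n$ $1$s from a stored number, and each addition writes a single $1$. The total length of all carries is therefore at most the number of additions plus the $O(\log(a+2))$ $1$s stored initially. So \UM\ makes $O(\tau(\tau+a))$ steps.\qed

\section{Discussion on halting and lower bounds}
The ending of a computation is determined by what we put below the $\port{stop}$ wire. With the four cells used above, it is undecidable whether \UM, started on a finite configuration, ever repeats a configuration. If those cells are left blank, the head instead runs left for ever without changing the tape. Until then it never goes above or to the left of the rectangle containing the initial pattern. So on a quarter-plane tape it moves off the edge if and only if $C$ halts, which is the second of Priese's endings. If we put there a fourth symbol, for which there is no instruction, we get a universal $(2,4)$ machine that halts in the usual way and has only six instructions.

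Lower bounds are sensitive to these conventions. Wagner's decidability result for $(2,2)$~\cite{Wagner} concerns the halting problem. We have not proved that it extends to machines that use all four instructions and end in a cycle. Nor do we know whether a two-dimensional $(2,3)$ machine can be universal on a blank background when one of its six table entries is reserved for halting.

Our time bound for counter machines matches the quadratic bound for Priese's machine given in~\cite{Survey}. Both simulations are exponentially slow for Turing machines, because they pass through counters. Neary and Woods~\cite{Survey} ask whether a machine of Priese's size can be universal on a blank background with polynomial overhead. Our construction leaves that question open.

\end{document}
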